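\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\then}{\Rightarrow}
\newcommand{\sour}{\mathsf s}
\newcommand{\tar}{\mathsf t}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathbf D}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}

\begin{document}

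\title[Integration over a given Lie groupoid]
{Integrating VB-algebroids and representations up to homotopy over a given Lie groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a representation up to homotopy $E$ of a Lie
algebroid, of any length $n$, integrates to a given Hausdorff Lie
groupoid. If the source fibres are $(r-1)$-connected, there are
$\lfloor (n+1)/(r+1)\rfloor$ successive obstructions, and this number
is optimal. If $n\le 2r$, or if the groupoid is proper and
source-connected, $E$ integrates exactly when its pullbacks along the
source and target are homotopy equivalent. In particular, we
characterize and classify the integrations of a VB-algebroid without
assuming that the source fibres are simply connected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

VB-groupoids and VB-algebroids are the geometric form of two-term
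representations up to homotopy \cite{GM,GM2}. Longer representations
\cite{AC1,AC2} appear as soon as one takes tensor products, for
example the symmetric powers of the coadjoint representation. Every
representation up to homotopy of a Lie groupoid $G$ can be
differentiated to one of its Lie algebroid $A$ \cite{AS1}. This paper
is about the reverse process.

Bursztyn, Cabrera and del Hoyo \cite[\S4.3]{BCdH} proved that a
VB-algebroid with integrable total algebroid comes from a VB-groupoid
over the source-simply-connected integration of its base. In the same
section they ask under which conditions a general representation up to
homotopy of $A$ integrates to that groupoid. For two terms, Brahic,
Cabrera and Ortiz \cite{BCO} showed that the condition is the
vanishing of periods over $2$-spheres; see also \cite{BO}. For more
terms, one can always integrate to the $\infty$-groupoid of $A$
\cite{AS2,BS,HP}. The results we know that reach $G$ itself are of
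van Est type \cite{Crainic,AS1,Nuiten}, and they need source fibres
whose connectivity grows with the number of terms.

Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient
condition for any number of terms and any Hausdorff $G$. Let $E$ have
$n$ terms, and let the source fibres be $(r-1)$-connected; there is no
hypothesis if $r=0$. Then $E$ integrates to $G$ if and only if
\[
m=\Big\lfloor \frac{n+1}{r+1}\Big\rfloor
\]
successive cohomology classes can be made to vanish. The first class,
$\ob(E)$, is canonical. For $r\ge1$ it vanishes exactly when
$\sour^*E$ and $\tar^*E$ are homotopy equivalent over the action
algebroid $(A\times A)\ltimes G$. The later classes depend on the
choices made in killing the earlier ones.

For $n\le 2r$ the class $\ob(E)$ is therefore the only obstruction,
and we also classify the integrations and their morphisms
(Theorem~\ref{thm:meta}). The case $r=1$ solves the integration
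problem for VB-algebroids over every source-connected Hausdorff
groupoid (Corollary~\ref{cor:VB}). The case $r=2$ answers the question
of \cite{BCdH} with a single class for up to four terms. The criterion
of \cite{BCdH,BCO} is the case $n=r=2$. For proper source-connected
groupoids, $\ob(E)$ is the only obstruction whatever the number of
terms (Theorem~\ref{thm:proper}).

One might hope that $\ob(E)$ always suffices. This fails at
$n=2r+1$. More generally, for all $r,m\ge1$ the $m$-th obstruction is
needed at the first length at which our theorem calls for it
(Theorem~\ref{thm:sharp}). At $n=2r+1$ a direct summand of an
integrable representation can even be non-integrable, so no family of
additive obstructions can replace ours.

Our approach is to describe representations of $G$ as representations
of $A$ with descent data. The $k$-th descent equation is a
cohomological problem on the $k$-th power of a source fibre, relative
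to a degenerate locus. This pair has no cohomology below degree $kr$,
so the later equations can always be solved. Descent data are twisting
cochains in the sense of Toledo and Tong \cite{TT}, see also
\cite{BHW}. The view of the van Est map as a pullback along a
fibration by source fibres is developed in \cite{Nuiten,Lackman}, in
the latter by means of LA-groupoids. The ranges we obtain are analogous
to those of the desuspension theorems in homotopy theory \cite{Ganea}.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:prelim} fixes the language of modules.
Section~\ref{sec:descent} characterizes representations of $G$ by
descent data, and Section~\ref{sec:Lie} contains the integration
theorems. Section~\ref{sec:sharp} shows that their ranges are optimal.
The appendix proves the vanishing result for fibrewise cohomology that
we need.

\medskip
\noindent{\bf Notation and conventions.}
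Throughout, $G\toto M$ is a Lie groupoid with source $\sour$, target
$\tar$ and Lie algebroid $A\then M$. All manifolds, \emph{including
$G$}, are Hausdorff and second countable. This is the setting in which
VB-groupoids can be split, and we make no claim about non-Hausdorff
groupoids. We do not assume that $\sour$ is locally trivial, or that
any anchor or differential has constant rank.

A \emph{representation} always means a representation up to homotopy
on a graded vector bundle of finite rank, unital in the groupoid case.
It has \emph{$n$ terms} if it is concentrated in $n$ consecutive
degrees. We use the following conditions on $G$, which hold when the
source fibres are $(r-1)$-connected:
\begin{itemize}
\item[$(C_0)$] no condition;
\item[$(C_1)$] the source fibres are connected;
\item[$(C_r)$] for $r\ge2$: the source fibres are connected and simply
connected, and have no real homology in degrees $0<q<r$.
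\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We treat representations of groupoids and algebroids together, as
modules over differential graded algebras in the manner of
\cite{Block}.

\subsection{Representations as modules}\label{subsec:modules}

Let $\B$ be a non-negatively graded dg algebra with
$\B^0=C^\infty(M)$, not necessarily central. By a \emph{$\B$-module} we
mean a graded vector bundle $E\to M$ with a differential $D$ that makes
$\Gamma(E)\otimes_{\B^0}\B$ into a right dg module. The $\B$-linear
maps between two modules form a complex
\[
\Hom_\B(E,E')=\Gamma(E')\otimes_{\B^0}\B\otimes_{\B^0}\Gamma(E^*).
\]
A \emph{morphism} is a cocycle of degree zero. Cohomologous morphisms
are called \emph{homotopic}, written $f\simeq g$. Since the bundles are
bounded, an element of degree zero is invertible as soon as its
$\B^0$-component is. A dg algebra map $p:\B\to\B'$ that is the identity
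in degree zero induces a base-change functor $p_*$. If $p$ is onto,
then $p_*$ is onto on $\Hom$ complexes.

Representations of $A$ are the modules over the Chevalley--Eilenberg
algebra $\Omega(A)$. Representations of $G$ are the modules over the
algebra $C(G)$ of normalized smooth cochains, with the usual
coboundary and cup product. The van Est map
\[
\Psi:C(G)\to\Omega(A)
\]
is a dg algebra map, natural in $G$, and differentiation of
representations is the functor $\Lie=\Psi_*$; see \cite{Crainic} and
\cite[\S3]{AS1}. (The conventions of \cite{AS1} differ from ours by the
sign $(-1)^{k(k-1)/2}$ on $k$-cochains.) The map $\Psi$ is onto,
because it is onto in degrees $0$ and $1$, which generate $\Omega(A)$.

\begin{definition}
An \emph{integration} to $G$ of a representation $E$ of $A$ is a
representation $F$ of $G$ with $\Lie F=E$. Two integrations are
\emph{equivalent} if there is a morphism between them that
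differentiates to the identity.
\end{definition}

\begin{remark}\label{rem:strict}
Nothing is lost by asking for equality. An isomorphism $\Lie F\to E$
lifts through $\Psi$ to an invertible $C(G)$-linear map. Conjugating
the differential of $F$ by this lift gives an integration of $E$.
\end{remark}

\subsection{Homotopy equivalences}

Representations of Lie algebroids can be pulled back along Lie
algebroid maps, and $\Hom(E,E')$ is again a representation. The
component of $D$ of form degree zero is a differential $\partial$ on
the bundle $E$. A representation is \emph{constant} if it is pulled
back from a complex of vector spaces.

\begin{lemma}\label{lem:qiso}
A morphism of representations of a Lie algebroid is a homotopy
equivalence if it is a quasi-isomorphism for $\partial$ at every point.
\end{lemma}

\begin{proof}
On its cone, $\partial$ is pointwise exact, so there is a bundle map
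$\kappa$ with $[\partial,\kappa]=1$. Then $[D,\kappa]$ is an invertible
morphism, and $\kappa[D,\kappa]^{-1}$ contracts the cone.
\end{proof}

\section{Representations of groupoids as descent data}\label{sec:descent}

In this section we introduce a dg algebra that maps onto both $C(G)$
and $\Omega(A)$. Its modules are representations of $A$ with additional
data, and we show that they are equivalent to representations of $G$.

\subsection{A simplicial Lie algebroid}

Let $G_k$ be the manifold of strings
$x_0\xleftarrow{g_1}x_1\leftarrow\cdots\xleftarrow{g_k}x_k$, with
vertex maps $v_i:G_k\to M$. Strings are functors into $G$, and their
natural transformations form a Lie groupoid $G^{[k]}\toto G_k$. It is
the action groupoid of
\[
(h_0,\dots,h_k)\cdot(g_1,\dots,g_k)
=(h_0g_1h_1^{-1},\dots,h_{k-1}g_kh_k^{-1}).
\]
Its Lie algebroid is
\begin{equation}\label{eq:Ak}
A_k=v_0^*A\oplus\dots\oplus v_k^*A\then G_k.
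\end{equation}
Thus $A_0=A$ and $A_1=(A\times A)\ltimes G$. The faces and degeneracies
of the nerve lift to Lie algebroid maps, which delete or repeat a
summand. We write $\delta^j$ and $\sigma^j$ for the respective
pullbacks. The vertex maps lift to Lie algebroid maps $v_i:A_k\to A$;
for $k=1$ we call them $\tar=v_0$ and $\sour=v_1$.

For representations $E,E'$ of $A$, consider the complexes
\[
\E^k(E,E')=\Hom_{\Omega(A_k)}(v_k^*E,v_0^*E'),\qquad
N^k(E,E')=\bigcap_j\ker\sigma^j\subset\E^k(E,E').
\]
We denote their differential by $\dd$ and the degree by $|a|$. We call
$k$ the \emph{level} and $k+|a|$ the \emph{total degree}. Elements of
$N^k$ are \emph{normalized}. We write $a_{i_0\dots i_k}$ for the
pullback of $a\in\E^k$ along the map that selects the vertices
$i_0,\dots,i_k$. For $a\in\E^k$ and $b\in\E^l$ put
\[
a\cdot b=(-1)^{|a|l}\,a_{0\dots k}\circ b_{k\dots k+l},\qquad
\DD a=(-1)^k\dd a+\sum_{j=1}^{k}(-1)^j\delta^ja .
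\]
The product is associative, and $\DD$ is a square-zero derivation for
the total degree.

Let $W^{k,q}\subset\Omega^q(A_k)$ be the normalized forms with trivial
coefficients. Then $W=\bigoplus W^{k,q}$ is a dg algebra for this
product and the differential
\[
\dd_W=(-1)^k\dd+\delta,\qquad \delta=\sum_{j=0}^{k+1}(-1)^j\delta^j .
\]
The projections onto $k=0$ and onto $q=0$ are surjective dg algebra
maps
\[
\pi:W\to\Omega(A),\qquad \eps:W\to C(G).
\]

\begin{lemma}\label{lem:Theta}
There is a dg algebra map $\Theta:C(G)\to W$ with $\eps\Theta=1$ and
$\pi\Theta=\Psi$.
\end{lemma}

\begin{proof}
A $q$-simplex of the nerve of $G^{[k]}$ is a simplicial map from
$\Delta^k\times\Delta^q$ to the nerve of $G$. Evaluating
$f\in C^{k+q}(G)$ on the shuffle product of the fundamental chains of
$\Delta^k$ and $\Delta^q$ gives a smooth cochain in $C^q(G^{[k]})$,
normalized in both directions. The shuffle map on normalized chains is
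a natural map of dg coalgebras \cite[\S17]{EM}. So we obtain a dg
algebra map from $C(G)$ to the normalized total algebra of
$k\mapsto C(G^{[k]})$. Its components with $k=0$ and with $q=0$ are the
identity. Compose it with the van Est maps
$C(G^{[k]})\to\Omega(A_k)$, which commute with faces and degeneracies
by naturality.
\end{proof}

\subsection{Descent data}

Let $E$ be a representation of $A$. Call a sum
$\Phi=\sum_{k\ge1}\Phi_k$ with $\Phi_k\in\E^k(E,E)$ \emph{admissible} if
\[
|\Phi_k|=1-k,\qquad \sigma^0\Phi_1=1,\qquad
\Phi_k\in N^k\ \text{ for }k\ge2 .
\]
Such sums are finite for degree reasons, and they exist by a partition
of unity. The \emph{curvature} of $\Phi$ is $R=\DD\Phi+\Phi\cdot\Phi$.
Its component $R_k$ of level $k$ involves only $\Phi_1,\dots,\Phi_k$.

\begin{definition}
A \emph{descent datum of order $m$} on $E$ is an admissible sum
$\Phi_1+\dots+\Phi_m$ with $R_1=\dots=R_m=0$; for $m=0$ there are no
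data and no conditions. A \emph{full descent datum} is an admissible
sum with $R=0$. A datum of order one is called a \emph{transport}.
\end{definition}

So a transport is a morphism $\phi:\sour^*E\to\tar^*E$ of
representations of $A_1$ that restricts to the identity on
$A\subset A_1$. A datum of order two adds a normalized homotopy
\begin{equation}\label{eq:order2}
\dd\Phi_2=\phi_{02}-\phi_{01}\circ\phi_{12}.
\end{equation}

We can read these data as module structures. The graded space
$\Hom_W(E,E')$ is $\bigoplus_kN^k(E,E')$: this is clear for trivial
bundles, and it passes to direct summands. In particular
$\Gamma(E)\otimes W=\bigoplus_kN^k(\R,E)$. Let
$\mathbf 1\in\E^1(\R,\R)$ be the constant function. For $\eta$ of total
degree $p$ put
\[
D_\Phi\eta=\DD\eta+\Phi\cdot\eta-(-1)^p\eta\cdot\mathbf 1 .
\]

\begin{lemma}\label{lem:modules}
The assignment $\Phi\mapsto D_\Phi$ is a bijection from admissible sums
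to the degree-one operators on $\Gamma(E)\otimes W$ that satisfy the
Leibniz rule and reduce under $\pi$ to the differential of $E$. The
operator $D_\Phi^2$ is multiplication by $R$. Hence $R$ is normalized,
and full descent data on $E$ are the same as $W$-modules $\mathcal M$
with $\pi_*\mathcal M=E$.
\end{lemma}

\begin{proof}
The sum $\mathbf 1$ has zero curvature and $D_{\mathbf 1}=\dd_W$. This
gives the Leibniz rule and the formula for $D_\Phi^2$. For
$e\in\Gamma(E)$, the element
\[
D_\Phi e=\dd e+(\Phi_1v_1^*e-v_0^*e)+\sum_{k\ge2}\Phi_kv_k^*e
\]
is normalized, so $D_\Phi$ preserves $\Gamma(E)\otimes W$. Both sets in
the statement are affine spaces over the elements of total degree one
in $\bigoplus_{k\ge1}N^k(E,E)$, and the assignment respects this
structure.
\end{proof}

The differential of $\Hom_W((E,\Phi),(E',\Phi'))$ sends an element $a$
of total degree $p$ to $\DD a+\Phi'\cdot a-(-1)^pa\cdot\Phi$.

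\subsection{Characterization by descent data}

The comparison with representations of $G$ rests on a contraction that
respects products.

\begin{lemma}\label{lem:rows}
For $q>0$, the complex $(W^{\bullet,q},\delta)$ is contractible as a dg
bimodule over $C(G)=W^{\bullet,0}$.
\end{lemma}

\begin{proof}
Decompose forms according to \eqref{eq:Ak}. Say that a form has
\emph{index} $i$ if it has degree zero in the summands $0,\dots,i-1$
and positive degree in the summand $i$. Every $\alpha\in\Omega^q(A_k)$
is uniquely a sum of forms $\alpha^{(i)}$ of index $i$. The operator
$\delta^j$ raises the index $i$ by one if $j\le i$, and $\sigma^j$
lowers it by one if $j<i$. In the other cases they preserve it. Define
\[
h\alpha=\sum_{i\ge0}(-1)^i\sigma^i\alpha^{(i+1)} .
\]
If $\alpha$ has index $i\ge1$, the cosimplicial identities give
\begin{align*}
h\delta\alpha&=\sum_{j\le i}(-1)^{i+j}\sigma^i\delta^j\alpha
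-\sum_{j>i}(-1)^{i+j}\sigma^{i-1}\delta^j\alpha\\
&=\alpha+(-1)^i\delta\sigma^{i-1}\alpha=\alpha-\delta h\alpha .
\end{align*}
If $\alpha$ has index $0$, then $h\alpha=0$ and
$h\delta\alpha=\sigma^0\delta^0\alpha=\alpha$.

Suppose that $\alpha$ is normalized. Comparing indices, we have
$\sigma^j\alpha^{(i)}=0$ for $i\ne j,j+1$, and
$\sigma^j\alpha^{(j+1)}=-\sigma^j\alpha^{(j)}$. Now
\[
\sigma^j\sigma^i\alpha^{(i+1)}=
\begin{cases}
\sigma^i\sigma^{j+1}\alpha^{(i+1)}& \text{if } i<j,\\
-\sigma^j\sigma^{j+1}\alpha^{(j)}& \text{if } i=j,\\
\sigma^{i-1}\sigma^j\alpha^{(i+1)}& \text{if } i>j,
\end{cases}
\]
and all three expressions vanish. So $h\alpha$ is normalized.

Finally, for $c\in C^p(G)$ we have $h(\alpha\cdot c)=h\alpha\cdot c$
and $h(c\cdot\alpha)=(-1)^pc\cdot h\alpha$. These follow directly from
the definition, except for the second one when $\alpha$ has index $0$
and $p\ge1$. In that case
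$h(c\cdot\alpha)=\pm(\sigma^{p-1}c)\cdot\alpha=0$, because $c$ is
normalized.
\end{proof}

\begin{theorem}\label{thm:descent}
Let $G$ be a Lie groupoid and $E$ a representation of $A$.
\begin{enumerate}[(a)]
\item If $F$ integrates $E$, then $\Theta_*F$ is a full descent datum
on $E$.
\item For every full descent datum $\Phi$ on $E$, there are an
integration $F$ of $E$ and an isomorphism $g:\Theta_*F\to(E,\Phi)$ with
$\pi_*g=1$.
\item Let $F,F'$ be representations of $G$. A morphism
$f:\Lie F\to\Lie F'$ is the derivative of a morphism $F\to F'$ if and
only if it lifts along $\pi_*$ to a morphism $\Theta_*F\to\Theta_*F'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) and the direct implication in (c) follow from
$\pi\Theta=\Psi$.

Let $\mathcal M,\mathcal M'$ be $W$-modules. Filter
$\Hom_W(\mathcal M,\mathcal M')$ by means of the dg ideals
$W^{\bullet,\ge q}$. The filtration is finite in each total degree, and
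its quotients are
\[
\Hom_{C(G)}\big(\eps_*\mathcal M,\
\eps_*\mathcal M'\otimes_{C(G)}W^{\bullet,q}\big).
\]
For $q>0$ they are contractible by Lemma~\ref{lem:rows}. Hence $\eps_*$
is a surjective quasi-isomorphism on $\Hom$ complexes. Since
$\eps\Theta=1$, the functor $\Theta_*$ is a quasi-isomorphism on them
as well.

For (b), let $F_0=\eps_*(E,\Phi)$. The identity of $F_0$ lifts along
$\eps_*$ to a morphism $g_0:\Theta_*F_0\to(E,\Phi)$, which is
invertible because its $W^0$-component is the identity. By
Remark~\ref{rem:strict}, there are an integration $F$ of $E$ and an
isomorphism $\gamma:F_0\to F$ with $\Lie\gamma=\pi_*g_0$. Take
$g=g_0\circ\Theta_*\gamma^{-1}$.

For the converse in (c), a lift of $f$ is homotopic to $\Theta_*f'$ for
some morphism $f':F\to F'$. Then $f\simeq\Lie f'$. Lift this homotopy
through $\Psi$ and add its coboundary to $f'$.
\end{proof}

\section{Lie theory for representations up to homotopy}\label{sec:Lie}

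By Theorem~\ref{thm:descent}, integrating $E$ amounts to solving the
descent equations. We now show that only the first few of them can be
obstructed.

\subsection{The obstructions}

Choose any $\Phi_1\in\E^1(E,E)$ of degree zero with $\sigma^0\Phi_1=1$.
The class
\[
\ob(E)=[\dd\Phi_1]\in H^1(N^1(E,E))
\]
does not depend on the choice, and it vanishes if and only if $E$ has a
transport.

Now let $\Phi$ be a datum of order $k-1\ge1$. The Bianchi identity
$\DD R+[\Phi,R]=0$ shows that $\dd R_k=0$. Adding a term $\Phi_k$
changes $R_k$ by $(-1)^k\dd\Phi_k$. Therefore $\Phi$ extends to order
$k$ if and only if the class
\begin{equation}\label{eq:ok}
\ob_k(\Phi)=[R_k]\in H^{2-k}(N^k(E,E))
\end{equation}
vanishes.

\begin{lemma}\label{lem:transport}
Let $E$ be a representation of $A$.
\begin{enumerate}[(a)]
\item If $G$ is source-connected, then $\ob(E)=0$ if and only if
$\sour^*E$ and $\tar^*E$ are homotopy equivalent representations of
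$A_1$.
\item If $\ob(E)=0$, then $H(N^k(E,E'))\to H(\E^k(E,E'))$ is injective
for $k=1,2$ and every $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone of a transport is pointwise exact at the units. By
Lemma~\ref{lem:local} it is then exact along the connected source
fibres, and Lemma~\ref{lem:qiso} applies. Conversely, let
$\psi:\sour^*E\to\tar^*E$ be a homotopy equivalence, and let $\chi$ be
a homotopy inverse of $\sigma^0\psi$. Then
$\sigma^0(\psi\circ\sour^*\chi)\simeq1$. Since $\sigma^0:\E^1\to\E^0$
is onto, we can add a coboundary to $\psi\circ\sour^*\chi$ and obtain a
transport. This proves (a).

For (b), a transport $\phi$ gives chain retractions $\E^k\to N^k$. For
$k=1$ take $a\mapsto a-a_{00}\circ\phi_{01}$. For $k=2$ take
$a\mapsto b-b_{011}\circ\phi_{12}$, where $b=a-a_{002}$.
\end{proof}

The key point is that the vanishing range grows linearly with the
level.

\begin{proposition}\label{prop:vanish}
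Suppose that $G$ satisfies $(C_r)$, and that $E,E'$ are concentrated in
the same $n$ consecutive degrees. Then
\[
H^j(N^k(E,E'))=0\qquad\text{for } j<kr+1-n .
\]
For $k=1$ and $j=r+1-n$, a class vanishes if its restriction to every
pointed fibre $(\tar^{-1}(x),1_x)$ vanishes.
\end{proposition}

\begin{proof}
The representation $V=\Hom(v_k^*E,v_0^*E')$ lies in degrees $\ge1-n$,
so we may assume $r,k\ge1$. We will apply
Proposition~\ref{prop:fibrewise} to the submersion $v_0:G_k\to M$ and
the submanifolds $Z_j=\{g_j\text{ is a unit}\}$, with union $Z$. The
boxes required there exist. Indeed, choose charts $(\tar,y_j)$ of $G$
around each $g_j$, such that $y_j=0$ defines the units when $g_j$ is a
unit. Then $(v_0,y_1,\dots,y_k)$ is a chart of the required form.

We first reduce to fibrewise forms. The anchor identifies the kernel
of $v_0:A_k\to A$ with the vertical bundle of $v_0:G_k\to M$. Choose
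linear maps $\lambda_g:A_{\tar(g)}\to A_{\sour(g)}$, smooth in $g$ and
equal to the identity at the units. The maps
\[
a\mapsto(a,\ \lambda_{g_1}a,\ \lambda_{g_2}\lambda_{g_1}a,\ \dots)
\]
give complements to these kernels that are compatible with all the
degeneracies. So a form is normalized if and only if each of its
components of pure bidegree is. Filter $N^k$ by the powers of the dg
ideal generated by $v_0^*\Omega^{>0}(A)$. In the notation of the
appendix, the quotients of this finite filtration are
\[
\Omega(G_k,Z;\ v_0^*{\textstyle\bigwedge^p}A^*\otimes V)[-p],
\qquad p\ge0,
\]
where $v_0^*\bigwedge^pA^*$ is constant along the fibres.

We next look at a fibre. Put $Q=\tar^{-1}(x)$, which is diffeomorphic
to a source fibre. In the coordinates $p_i=g_1\cdots g_i$, with
$p_0=1_x$, the fibre of $(G_k,Z)$ over $x$ is the pair
\[
(Q^k,Y_k),\qquad Y_k=\{p_{j-1}=p_j\text{ for some }j\}.
\]
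Condition $(C_r)$ implies that $H^i(Q,\mathrm{pt};L)=0$ for $i<r$ and
every local system $L$ of real vector spaces. The projection
$Q^k\to Q^{k-1}$, with its section $p_k=p_{k-1}$, is a locally trivial
bundle of pointed manifolds. Its relative Leray--Serre spectral
sequence reads
\[
H^a\big(Q^{k-1},Y_{k-1};\HH^b(Q,\mathrm{pt};L)\big)
\Longrightarrow H^{a+b}(Q^k,Y_k;L).
\]
By induction on $k$, we get $H^i(Q^k,Y_k;L)=0$ for $i<kr$.

Proposition~\ref{prop:fibrewise} now shows that the $p$-th quotient has
no cohomology below degree $kr+1-n+p$. This proves the first assertion.
In degree $kr+1-n$ the cohomology of $N^k$ injects into that of the
quotient $p=0$, so the second assertion follows from the same
proposition.
\end{proof}

\subsection{Integration}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a Lie groupoid satisfying $(C_r)$, $r\ge0$, and let $E$ be an
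$n$-term representation of its Lie algebroid. Then $E$ integrates to
$G$ if and only if it has a descent datum of order
\[
m=\Big\lfloor\frac{n+1}{r+1}\Big\rfloor ,
\]
that is, if and only if $\ob(E),\ob_2,\dots,\ob_m$ vanish for some
successive choices. Moreover, every datum of order at least $m$ extends
to a full descent datum.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:descent}(a). If $k>m$, then
$k(r+1)>n+1$, which is the inequality $2-k<kr+1-n$. By
Proposition~\ref{prop:vanish}, the group $H^{2-k}(N^k(E,E))$ containing
the $k$-th obstruction is zero. So a datum of order at least $m$
extends to all orders, and Theorem~\ref{thm:descent}(b) provides an
integration.
\end{proof}

For source-simply-connected groupoids there are thus
$\lfloor(n+1)/3\rfloor$ obstructions: none for one term, one for two to
four terms, two for five to seven terms, and so on.

When $m\le1$ the criterion involves no choices, and we can also
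classify the integrations. For a representation $F$ of $G$, let
$\phi_F$ be the transport underlying $\Theta_*F$.

\begin{theorem}\label{thm:meta}
Let $G$ satisfy $(C_r)$ with $r\ge1$, and let $E$ be a representation of
$A$ with $n\le2r$ terms.
\begin{enumerate}[(a)]
\item $E$ integrates to $G$ if and only if $\ob(E)=0$, if and only if
$\sour^*E$ and $\tar^*E$ are homotopy equivalent.
\item The map $F\mapsto\phi_F$ induces a bijection from equivalence
classes of integrations of $E$ to homotopy classes of transports. If
non-empty, this set is an affine space over $H^0(N^1(E,E))$.
\item Let $F,F'$ be representations of $G$ concentrated in the same
$2r+1$ consecutive degrees. A morphism $f:\Lie F\to\Lie F'$ integrates
if and only if $\phi_{F'}\circ\sour^*f\simeq\tar^*f\circ\phi_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:transport}(a).

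For (c), Theorem~\ref{thm:descent}(c) asks us to extend $f$ to a
cocycle $f+f_1+f_2+\cdots$ with $f_k\in N^k$. The equation at level one
is
\[
\dd f_1=\phi_{F'}\circ\sour^*f-\tar^*f\circ\phi_F .
\]
By Lemma~\ref{lem:transport}(b), it has a normalized solution exactly
under the stated condition. Suppose that the equations hold below level
$k\ge2$. The coboundary of $f+\dots+f_{k-1}$ then starts with a
$\dd$-cocycle of degree $1-k$ in $N^k$. Since $1-k<kr-2r$, this cocycle
is exact by Proposition~\ref{prop:vanish}, so $f_k$ exists.

Taking $f=1$ in (c) shows that the map in (b) is well defined and
injective. Any transport $\phi$ extends to a full datum by
Theorem~\ref{thm:main}. Theorem~\ref{thm:descent}(b) then gives an
integration $F$ and an isomorphism $g$, and the equation for $g$ at
level one says that $\phi_F\simeq\phi$. The affine structure comes from
Lemma~\ref{lem:transport}(b).
\end{proof}

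Note that no multiplicativity is required of a transport. In this range
it holds automatically up to homotopy, together with all the higher
coherences.

After choosing splittings, VB-algebroids over $A$ and their maps are
two-term representations and their morphisms \cite{GM,DJO}. The same
holds for VB-groupoids over $G$ \cite{GM2,dHO}, and the two
correspondences are compatible with differentiation \cite[\S4]{BCO}.
The case $r=1$, $n=2$ therefore reads as follows.

\begin{corollary}\label{cor:VB}
Let $G$ be source-connected and let $\Omega$ be a VB-algebroid over
$A$. Then $\Omega$ integrates to a VB-groupoid over $G$ if and only if
there is a VB-algebroid map $\sour^*\Omega\to\tar^*\Omega$ over
$(A\times A)\ltimes G$ that restricts to the identity of $\Omega$ along
the units. The integrations, up to isomorphisms inducing the identity
on $\Omega$, are in bijection with the homotopy classes of such maps.
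\end{corollary}

For $n\le r$ the obstruction reduces to periods. We say that $E$ has
\emph{no $r$-spherical periods} if its pullback along every Lie
algebroid map $TS^r\to A$ is homotopy equivalent to a constant
representation.

\begin{corollary}\label{cor:periods}
Let $G$ satisfy $(C_r)$ with $r\ge2$. Every representation of $A$ with
fewer than $r$ terms integrates to $G$. One with $r$ terms integrates
if and only if it has no $r$-spherical periods. In both cases the
integration is unique up to equivalence.
\end{corollary}

\begin{proof}
If $n<r$ then $m=0$. If $n\le r$ then $H^0(N^1)=0$ by
Proposition~\ref{prop:vanish}, which gives uniqueness. Let $n=r$.

By Lie's second theorem, every map $TS^r\to A$ factors through
$\sour:TQ\to A$ for some fibre $Q=\tar^{-1}(x)$. If $E$ integrates,
then $\sour^*E|_Q$ is homotopy equivalent to the constant
representation $\tar^*E|_Q=E_x$. So there are no periods.

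Conversely, the restriction of $\ob(E)$ to $(Q,1_x)$ is the obstruction
to finding a morphism $\sour^*E|_Q\to E_x$ that is the identity at
$1_x$. By \eqref{eq:edge}, it lies in
$H^r(Q,1_x;L)=\Hom(H_r(Q;\R),L)$ for a vector space $L$. If there are
no periods, such a morphism exists after pullback along any smooth
based map $S^r\to Q$, by the normalization argument of
Lemma~\ref{lem:transport}(a). The class then vanishes on spheres, and
these span $H_r(Q;\R)$ by the rational Hurewicz theorem. The last
assertion of Proposition~\ref{prop:vanish} gives $\ob(E)=0$.
\end{proof}

For $r=2$ this recovers the criterion of \cite{BCO}, which is
equivalent to the integrability of the total algebroid assumed in
\cite{BCdH}. For cocycles it goes back to \cite{Crainic}, and for the
unobstructed range see also \cite{Nuiten}.

\subsection{Proper groupoids}

For proper groupoids, averaging removes all the higher obstructions. It
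also allows us to test the first one along the source fibres alone.

\begin{theorem}\label{thm:proper}
Let $G$ be proper and source-connected, and let $E$ be a representation
of $A$ with any number of terms. The following are equivalent:
\begin{enumerate}[(a)]
\item $E$ integrates to $G$;
\item $\ob(E)=0$;
\item $\sour^*E$ and $\tar^*E$ are homotopy equivalent over the source
foliation $\ker\dd\sour=\tar^*A\subset A_1$.
\end{enumerate}
\end{theorem}

The proof needs some notation. Since $G$ is a groupoid, a string
determines an arrow between any two of its vertices, so vertices can be
selected in any order. To \emph{freeze} a vertex is to restrict to the
Lie subalgebroid of \eqref{eq:Ak} on which its summand is zero. We use
the letters $w,y,z$ for frozen vertices, and we write $E_i=v_i^*E$.
Juxtaposition denotes composition.

A proper groupoid carries a smooth, left-invariant, properly supported
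family of probability densities on its target fibres, obtained from a
Haar system and a cut-off function \cite[\S2.1]{Crainic}. This lets us
integrate over a frozen vertex $y$. The operator $\int_y$ acts on forms
with values in $\Hom(E_i,E_j)$, where $i,j\ne y$. By left invariance it
is a chain map, and it commutes with selecting and freezing the other
vertices. It is linear on both sides over the forms that do not involve
$y$, and it fixes those forms.

\begin{proof}
We know that (a) implies (b), and (b) implies (c) by
Lemma~\ref{lem:transport}. Assume (c). As in that lemma, there is a
homotopy equivalence $\psi_{0w}:E_w\to E_0$ with $\psi_{ww}=1$.

\emph{Step 1: a datum of order two.}
The cocycle $\psi_{0w}\psi_{wz}-\psi_{0z}$ is a fibrewise form for the
submersion that forgets the vertex $0$. It vanishes on the section
where the vertices $0$ and $w$ coincide, and the fibres are connected.
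By Lemma~\ref{lem:basic} with $c=1$ and Lemma~\ref{lem:sheaves}, it is
locally exact. Once the vertex $0$ is frozen too, the differential is
linear over functions. A partition of unity therefore gives
\begin{equation}\label{eq:frozen}
\psi_{yw}\psi_{wz}\simeq\psi_{yz}.
\end{equation}

Put $\alpha_{0w}=\int_y\psi_{0y}\psi_{yw}$. By \eqref{eq:frozen},
\[
\alpha_{0w}\psi_{wz}\simeq\alpha_{0z},\qquad
\alpha_{zw}\simeq\psi_{zw}.
\]
The second relation and Lemma~\ref{lem:qiso} show that $\alpha_{0w}$
has a homotopy inverse $\beta_{w0}$. The first relation then gives
$\psi_{wz}\beta_{z1}\simeq\beta_{w1}$, and hence
$\alpha_{0z}\beta_{z1}\simeq\alpha_{0w}\beta_{w1}$. Integrating over
$z$, we obtain
\[
\phi_{01}:=\int_z\alpha_{0z}\beta_{z1}\simeq\alpha_{0w}\beta_{w1}.
\]
Consequently $\phi_{00}\simeq1$ and $\phi_{01}\phi_{12}\simeq\phi_{02}$,
through homotopies that involve $w$. Integrating them over $w$ removes
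this dependence. After adding a coboundary, $\phi$ is a transport. By
\eqref{eq:order2} and Lemma~\ref{lem:transport}(b), it extends to order
two.

\emph{Step 2: higher orders.}
Let $\Phi$ be a datum of order $k-1\ge2$, with $\Phi_1=\phi$. For
$a\in N^l$, let $\delta_\phi a\in N^{l+1}$ be the component of
$\DD a+[\Phi,a]$ of level $l+1$:
\[
\delta_\phi a=\phi_{01}\,a_{1\dots l+1}+\sum_{j=1}^{l}(-1)^j\delta^ja
+(-1)^{l+1}a_{0\dots l}\,\phi_{l,l+1}.
\]
Define a chain map $I:N^l\to N^{l-1}$ by
$Ia=\int_ya_{0\dots l-1,y}\,\phi_{y,l-1}$. For $a\in N^k$, all terms of
$I\delta_\phi a-\delta_\phi Ia$ cancel except
\[
(-1)^k\int_ya_{0\dots k-1,y}\,(\phi_{yk}-\phi_{y,k-1}\phi_{k-1,k})
+(-1)^{k+1}a\int_y\phi_{ky}\phi_{yk}.
\]
Suppose that $\dd a=0$. By \eqref{eq:order2}, this expression equals
$(-1)^{k+1}a$ plus, up to sign, the coboundary of
\[
\int_ya_{0\dots k-1,y}\,(\Phi_2)_{y,k-1,k}+a\int_y(\Phi_2)_{kyk}.
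\]
This element is normalized, because $a$ and $\Phi_2$ are.

Apply this to $a=R_k$. The Bianchi identity gives
$\delta_\phi R_k=\pm\dd R_{k+1}$, so $I\delta_\phi R_k$ is exact in
$N^k$. Hence $R_k+\delta_\phi b$ is exact in $N^k$, where $b$ is the
$\dd$-cocycle $(-1)^{k+1}IR_k\in N^{k-1}$. Replace $\Phi_{k-1}$ by
$\Phi_{k-1}+b$. This leaves the curvature unchanged below level $k$,
and it adds $\delta_\phi b$ to $R_k$, since $b\cdot b$ has level
$2k-2>k$. So the new datum extends to order $k$.

Each component is modified only once in this process. We obtain a full
descent datum, and Theorem~\ref{thm:descent} gives (a).
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

We show that neither the ranges of Section~\ref{sec:Lie} nor its
criteria can be simplified in general.

\subsection{The first obstruction}

Beyond $n=r$, the class $\ob(E)$ is not detected orbit by orbit, and in
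particular not by periods.

\begin{example}\label{ex:orbits}
For $r\ge1$, let $G=S^r\times S^r\times\R\toto S^r\times\R$ be the
trivial family of pair groupoids. It is proper and satisfies $(C_r)$.
Let $x$ be the coordinate on $\R$, and let $\nu$ be a volume form on
$S^r$ of total volume one. Define an $(r+1)$-term representation with
basis $e_0,e_1,f$, of degrees $0,1,r$, by
\[
De_0=e_1x^2,\qquad De_1=0,\qquad Df=e_1x\nu .
\]
On the orbit $x=0$ it is constant. On every other orbit it is homotopy
equivalent to the constant quotient spanned by $f$. By
Theorem~\ref{thm:meta}, it integrates over each orbit.

Suppose that there is a transport over $G$, and restrict it to
$S^r\times\{\mathrm{pt}\}\times\R$. It sends $f$ to a cocycle
$f\lambda+e_1\beta+e_0\gamma$, where $\lambda$ is a function equal to
$1$ at the units. The cocycle equation gives $\lambda=1$ and
$x\nu-\dd\beta+x^2\gamma=0$. Hence $x+x^2\int_{S^r}\gamma=0$, which is
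impossible for a smooth $\gamma$. So the representation does not
integrate to $G$.

Deleting $e_0$ and setting $x=1$, the same computation gives an
$r$-term representation of $TS^r$ that does not integrate to the pair
groupoid.
\end{example}

Without properness, condition (c) of Theorem~\ref{thm:proper} is too
weak, even for VB-algebroids.

\begin{example}
Let $G$ be the group $S^1\times\R$, with coordinates $(\theta,x)$. Let
$E$ have basis $e_0,e_1$, of degrees $0,1$, with $De_0=0$ and
$De_1=e_0\,\dd\theta\wedge\dd x$. Condition (c) holds, because
$\dd\theta\wedge\dd x$ is exact on the cylinder. An integration would
give a smooth $2$-cocycle on $G$ with non-zero van Est class, but the
differentiable cohomology $H^2(G)$ is zero. This is the classical
obstruction from $\pi_1(G)$ to integrating a central extension, see
\cite{Neeb}.
\end{example}

\subsection{The higher obstructions}

Theorem~\ref{thm:main} first calls for an $m$-th obstruction when
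$n=m(r+1)-1$. We show that it is needed there.

\begin{theorem}\label{thm:sharp}
For all $r,m\ge1$ there are a Lie groupoid $G$ satisfying $(C_r)$, with
$A=TM$, and a representation $E$ of $A$ with $m(r+1)-1$ terms, such
that $E$ has a descent datum of order $m-1$ but does not integrate to
$G$.
\end{theorem}

We use the Kan--Thurston theorem in the following form
\cite[Thm.~A]{Leary}. Given a finite connected simplicial complex $K$
and a subcomplex $S$, there is a map $(Y,Y_0)\to(K,S)$ from a pair of
finite complexes such that $Y$ is aspherical and both $Y\to K$ and
$Y_0\to S$ are homology isomorphisms.

\begin{proof}
The case $m=1$ is in Example~\ref{ex:orbits}. Let $m\ge2$, and put
$\ell=m(r+1)\ge4$. All cohomology has real coefficients.

\emph{Step 1: the groupoid.}
Take
\[
K=(S^{r+1})^m\,\#\,(S^1\times S^{\ell-1}),\qquad
S=\{\mathrm{pt}\}\times S^{\ell-1}.
\]
There are classes $[y_1],\dots,[y_m]\in H^{r+1}(K)$, $[a]\in H^1(K)$
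and $[b]\in H^{\ell-1}(K)$ with
\begin{equation}\label{eq:relation}
[a][b]=[y_1]\cdots[y_m]\ne0 .
\end{equation}
The $[y_i]$ vanish on $S$, since $0<r+1<\ell-1$. The group
$H^{\ell-1}(K)=\R[b]$ injects into $H^{\ell-1}(S)$. The same statements
hold for the pair $(Y,Y_0)$.

Let $X\subset Y$ be the union of $Y_0$ and the $r$-skeleton. The map
$H^{r+1}(X)\to H^{r+1}(Y_0)$ is injective, so the $[y_i]$ vanish on
$X$. Also $H^{\ell-1}(Y)\to H^{\ell-1}(X)$ is injective. The preimage
of $X$ in the contractible universal cover of $Y$ contains the
$r$-skeleton, so it is $(r-1)$-connected.

Let $M$ be an open regular neighbourhood of $X$ in a Euclidean space.
Let $\tilde M\to M$ be the corresponding covering, with group
$\Pi=\pi_1(Y)$, and put
\[
G=(\tilde M\times\tilde M)/\Pi\toto M .
\]
The source fibres are copies of $\tilde M$, so $(C_r)$ holds. Here
$A_k=TG_k$, so $W$ is the normalized de Rham algebra of the nerve. By
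the simplicial de Rham theorem \cite{BSS,Dupont}, it computes the
cohomology ring of the classifying space $BG$. This space is the
quotient of the contractible space $B(\tilde M\times\tilde M)$ by a
covering action of $\Pi$, and $M\to BG$ classifies $\tilde M$. Hence
$H(W)\cong H(Y)$ as rings, and $\pi:W\to\Omega(M)$ induces the
restriction to $X$.

\emph{Step 2: the representation.}
Represent the classes by cocycles $a,b,y_i\in W$. As $\pi$ is onto and
$\pi y_i$ is exact, we may assume that $\pi y_i=0$. The product
$y_1\cdots y_m$ then lies in levels $\ge m$. By \eqref{eq:relation},
there is $c\in W$ with $ab-\dd_Wc=y_1\cdots y_m$.

Let $E$ be the trivial bundle with basis $e_0,e_1,e_2$, of degrees
$0,0,\ell-2$. It has $\ell-1$ terms. Define an operator on
$\Gamma(E)\otimes W$ by the Leibniz rule and
\[
De_0=0,\qquad De_1=e_0a,\qquad De_2=e_1b-e_0c .
\]
Then $D^2e_0=D^2e_1=0$ and $D^2e_2=e_0y_1\cdots y_m$. So $\pi_*D$ makes
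$E$ into a representation of $TM$. By Lemma~\ref{lem:modules}, $D$
provides a descent datum of order $m-1$ on it.

\emph{Step 3: non-integrability.}
If $E$ integrates, there is a $W$-module structure $D'$ with
$\pi_*D'=\pi_*D$. Since $\ell-2\ge2$, the span of $e_0,e_1$ is a
submodule for $D'$. This submodule and the quotient by it have one term
each.

A one-term representation has at most one full descent datum. Indeed,
$\Phi_k=0$ for $k\ge2$ by degree, and $\Phi_1$ is parallel along the
connected source fibres and prescribed at the units. Therefore
\[
D'e_0=0,\qquad D'e_1=e_0a,\qquad D'e_2=e_1b'-e_0c',
\]
with $\pi b'=\pi b$. The equation $D'^2e_2=0$ says that $b'$ is closed
and that $ab'$ is exact. Since $\pi$ is injective on $H^{\ell-1}$, we
have $[b']=[b]$. So $[a][b]=0$, contradicting \eqref{eq:relation}.
\end{proof}

For $n\le2r$, direct summands of integrable representations are
integrable, because a transport on a direct sum induces one on each
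summand. This also fails at the next length.

\begin{corollary}
For every $r\ge1$ there are a groupoid $G$ satisfying $(C_r)$ and a
$(2r+1)$-term representation of $A$ that integrates to $G$ and has a
direct summand that does not.
\end{corollary}

\begin{proof}
Take $m=2$ in the previous proof. Add a basis vector $e_3$ of degree
$r$, and put
\[
De_3=e_0y_1,\qquad De_2=e_1b-e_0c-e_3y_2 .
\]
Now $D^2=0$, so the underlying representation of $A$ integrates by
Theorem~\ref{thm:descent}. Since $\pi y_i=0$, it is the direct sum of
$E$ and a constant line.
\end{proof}

In particular, take $r=2$. For five or more terms, integrability to the
source-simply-connected groupoid cannot be characterized by
obstructions whose vanishing passes to direct summands.

\appendix

\section{Fibrewise cohomology of pairs}

We prove a vanishing theorem for submersions that need not be locally
trivial. The absolute case, with coefficients pulled back from the
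base, is known from \cite{Buchdahl} and \cite[1.9.4]{BL}.

\subsection{Local structure}

Let $p:P\to B$ be a submersion, and let $Z$ be the union of finitely
many closed submanifolds $Z_j\subset P$. We assume that every point has
a \emph{box} around it. This is a chart $U\times B'$, where $U$ is an
open ball centred at the origin, $B'\subset B$ is open, $p$ is the
projection, and the point lies in $0\times B'$. Each $Z_j$ is required
either to miss the chart or to meet it in $(U\cap L_j)\times B'$, for a
linear subspace $L_j$.

Let $V$ be a representation of the vertical bundle $\ker\dd p$. We
write $\Omega(P,Z;V)$ for the complex of $V$-valued fibrewise forms
whose pullback to every $Z_j$ is zero. The following fact is standard,
cf.\ \cite{BS}.

\begin{lemma}\label{lem:local}
On a box, $V$ is isomorphic to the pullback of the complex of vector
bundles $V|_{0\times B'}$.
\end{lemma}

\begin{proof}
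Pull $V$ back along $(\tau,u,b)\mapsto(\tau u,b)$, for $\tau\in[0,1]$,
and trivialize the bundle in the direction of $\tau$. The differential
takes the form $\dd\tau(\partial_\tau+a_\tau)+D_\tau$, and flatness
gives $\dot D_\tau+[a_\tau,D_\tau]=0$. The linear differential equation
$\dot g_\tau=-a_\tau g_\tau$, $g_0=1$, has a smooth invertible solution
in the endomorphism-valued fibrewise forms. Then
$g_\tau^{-1}D_\tau g_\tau$ is constant, so $g_1$ is the required
isomorphism.
\end{proof}

Call a sheaf of real vector spaces on $P$ \emph{locally basic} if it is
locally the inverse image of a sheaf on $B$. On a box, every morphism
between inverse images comes from the base, because $U$ is connected.
So cokernels of maps of locally basic sheaves are locally basic.

For a sheaf $\mathcal S$, let $\mathcal S_{P\setminus Z}$ be the
extension by zero of its restriction to $P\setminus Z$. This operation
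is exact, and we put
$H^i(P,Z;\mathcal S)=H^i(P;\mathcal S_{P\setminus Z})$.

\begin{lemma}\label{lem:sheaves}
The cohomology sheaves $\HH^j$ of the complex of all $V$-valued
fibrewise forms are locally basic. Those of the subcomplex of forms
vanishing on every $Z_j$ are $\HH^j_{P\setminus Z}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, we may assume that $V$ is a pullback. The
first assertion is then the Poincar\'e lemma with parameters. On a box
around a point of $Z$, the radial homotopy operator preserves the
subcomplex, since the $L_j$ are linear. It contracts the subcomplex,
since its forms pull back to zero on $0\times B'$. Away from $Z$ the
two complexes agree.
\end{proof}

\subsection{The vanishing theorem}

From now on we assume that
\begin{equation}\label{eq:hyp}
H^i(P_b,Z_b;L)=0\qquad\text{for } i<c,
\end{equation}
for every $b\in B$ and every local system $L$ of real vector spaces, of
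any dimension, on the fibre $P_b$. Let $\iota:\coprod_bP_b\to P$ be the
natural continuous bijection.

\begin{lemma}\label{lem:basic}
If $\mathcal S$ is locally basic, then $H^i(P,Z;\mathcal S)=0$ for
$i<c$. If $L$ is a local system on $\coprod_bP_b$, every injection
$\mathcal S\to\iota_*L$ induces an injection
\[
H^c(P,Z;\mathcal S)\to\prod_bH^c(P_b,Z_b;L).
\]
\end{lemma}

\begin{proof}
On a box, $L$ is constant on each plaque $U\times b$, with some value
$L_b$. For a ball $U'\subset U$ and an open set $B''\subset B'$, the
sections of $\iota_*L$ over $U'\times B''$ are $\prod_{b\in B''}L_b$.
So $\iota_*L$ is locally basic.

The plaques are contractible, and so are their intersections with $Z$
when the box is around a point of $Z$. Computing stalks with boxes, we
find $R\iota_*(L_{P\setminus Z})=(\iota_*L)_{P\setminus Z}$. Hence
\[
H^i(P,Z;\iota_*L)=\prod_bH^i(P_b,Z_b;L).
\]
An injection $\mathcal S\to\iota_*L$ has a locally basic cokernel
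$\mathcal S'$, and it gives exact sequences
\[
H^{i-1}(P,Z;\mathcal S')\to H^i(P,Z;\mathcal S)\to
\prod_bH^i(P_b,Z_b;L).
\]
Such an injection always exists, with $L=\iota^{-1}\mathcal S$. The
first assertion follows by induction on $i$, for all locally basic
sheaves at once. The second follows by taking $i=c$.
\end{proof}

\begin{proposition}\label{prop:fibrewise}
Assume \eqref{eq:hyp}, and let $V$ be concentrated in degrees $\ge a$.
Then $\Omega(P,Z;V)$ has no cohomology below degree $a+c$. A class of
degree $a+c$ vanishes if its restriction to every fibre does.
\end{proposition}

\begin{proof}
The complex consists of the global sections of a bounded complex of
fine sheaves. By Lemma~\ref{lem:sheaves}, its hypercohomology spectral
sequence has $E_2^{i,j}=H^i(P,Z;\HH^j)$. By Lemma~\ref{lem:basic},
these groups vanish unless $i\ge c$ and $j\ge a$. This proves the first
assertion, and it gives a natural isomorphism
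\begin{equation}\label{eq:edge}
H^{a+c}(\Omega(P,Z;V))\cong H^c(P,Z;\HH^a).
\end{equation}
The sheaf $\HH^a$ consists of the closed sections of $V^a$. Restricting
sections to the fibres embeds it in $\iota_*L$, where $L$ is the local
system of closed sections of $V^a$ on the individual fibres. The second
assertion now follows from Lemma~\ref{lem:basic}.
\end{proof}

\end{document}
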